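# The Buan–Marsh localisation theorem by coning off a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buan and Marsh proved that, for a rigid object $T$ of a Hom-finite triangulated category $\mathcal C$, the category of finite-dimensional modules over $\operatorname{End}(T)^{\mathrm{op}}$ is a Gabriel–Zisman localisation of $\mathcal C$. We give a one-page proof that uses only the long exact Hom sequences and the definition of localisation. Coning off the graph of a module homomorphism produces a fraction representing it. This gives an explicit inverse to the comparison functor on morphisms.

## 1. Introduction

### The theorem

Let $k$ be a field and $\mathcal C$ a skeletally small, Hom-finite, triangulated $k$-category with suspension $\Sigma$. Let $T$ be a *rigid* object, meaning that $\mathcal C(T,\Sigma T)=0$. Put $\Lambda=\operatorname{End}_{\mathcal C}(T)$. Let $\operatorname{mod}\Lambda$ be the category of finite-dimensional right $\Lambda$-modules, that is, left $\operatorname{End}_{\mathcal C}(T)^{\mathrm{op}}$-modules. Set
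$$H=\mathcal C(T,-)\colon \mathcal C\to\operatorname{mod}\Lambda,\qquad \mathcal X_T=\{X\in\mathcal C: HX=0\}.$$

Let $W$ be the class of maps $f$ which fit into a triangle
$$\Sigma^{-1}Z\xrightarrow{\ h\ }X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }Z \tag{1}$$
in which both $g$ and $h$ factor through objects of $\mathcal X_T$. This is the class $\widetilde{\mathcal S}$ of [BM1]. Let $L\colon\mathcal C\to\mathcal C[W^{-1}]$ be the Gabriel–Zisman localisation.

**Theorem** (Buan–Marsh [BM1, Theorem 4.4]). *The functor $H$ inverts the maps in $W$, and the induced functor*
$$G\colon\mathcal C[W^{-1}]\to\operatorname{mod}\Lambda,\qquad GL=H,$$
*is an equivalence.*

Buan and Marsh also assume that $\mathcal C$ is Krull–Schmidt. We do not need this.

### Earlier proofs

The difficulty is that $H$ is in general neither full nor faithful, and $W$ need not admit a calculus of fractions. The proofs I know deal with this by passing through an intermediate category.

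* **Through a subcategory.** The original proof [BM1] uses the subcategory $\mathcal C(T)$ of cones of maps in $\operatorname{add}T$. It replaces each object by one in $\mathcal C(T)$. It then applies a variant of the equivalence $\mathcal C(T)/\Sigma T\simeq\operatorname{mod}\Lambda$ of Iyama and Yoshino [IY, Proposition 6.2].

* **Through a quotient.** Assuming Serre duality, Buan and Marsh [BM2] show that $\mathcal C/\mathcal X_T$ is an integral preabelian category. They invert its regular maps (those both monic and epic) using a theorem of Rump, and identify the projectives of the resulting abelian category. Beligiannis [Be, Theorem 4.6] gave a shorter proof of the resulting equivalence, for any contravariantly finite rigid subcategory and without Serre duality. He shows that the regular maps of the quotient admit a calculus of fractions, and that its localisation functor has a fully faithful left adjoint. To return from the quotient to $\mathcal C$, one uses that the quotient functor is itself a localisation.

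* **Through a general framework.** Palu [P] constructs a weak form of model structure on $\mathcal C$. Ogawa [O1] uses generalised Hovey twin cotorsion pairs. Both identify the localisation with the Iyama–Yoshino subfactor. Ogawa [O2] also places the theorem within the localisation theory of extriangulated categories.

### What is new

The proof below uses no intermediate category and does not replace any object. It has one construction, a cone that kills a chosen submodule of $HX$, and applies it three times.

| Submodule killed | Conclusion |
|---|---|
| all of $HX$ | $W$ is the class of maps inverted by $H$ |
| the relations of a module | $G$ is dense |
| the graph of a homomorphism | $G$ is fully faithful |

The construction is the classical one of attaching cells to kill homotopy classes. It is used in [BM2, §3] to build cokernels in $\mathcal C/\mathcal X_T$. The first two applications are essentially arguments from [BM1, Lemmas 2.3, 2.5 and 4.3], and we prove them in full.

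The contribution of this note is the third application, which I have not found in the literature. It proves full faithfulness, the substantial part of the theorem, directly.

## 2. The proof

We use only the following two facts.

* Every map in $\mathcal C$ extends to a triangle, and the functors $\mathcal C(A,-)$ and $\mathcal C(-,A)$ take triangles to exact sequences [Ha, §I.1].
* The category $\mathcal C[W^{-1}]$ has the same objects as $\mathcal C$. Its morphisms are finite composites of morphisms $Lu$, for $u$ in $\mathcal C$, and $(Lw)^{-1}$, for $w\in W$. A functor inverting $W$ factors uniquely through $L$ [GZ, §I.1].

**Lemma.** *Let $X\in\mathcal C$ and let $N\subseteq HX$ be a submodule. There is a map $q\colon X\to Q$ such that*

(a) *$Hq$ is surjective with kernel $N$;*

(b) *every map $f\colon X\to V$ with $(Hf)(N)=0$ factors through $q$.*

*Proof.* Choose generators $n_1,\dots,n_r\colon T\to X$ of $N$. They define a map $n\colon T^r\to X$ such that $Hn$ has image $N$. Extend it to a triangle
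$$T^r\xrightarrow{\ n\ }X\xrightarrow{\ q\ }Q\longrightarrow\Sigma T^r .$$
The sequence $H(T^r)\to HX\to HQ\to H(\Sigma T^r)$ is exact, and its last term is zero by rigidity. This gives (a). If $(Hf)(N)=0$, then $fn_j=0$ for all $j$. So $fn=0$, and $f$ factors through $q$. ∎

**Proof of the Theorem.**

**Step 1: $W$ is the class of maps inverted by $H$.**

Apply the Lemma with $N=HX$. Then $Q\in\mathcal X_T$ by (a), and every map out of $X$ killed by $H$ factors through $Q$ by (b). Conversely, $H$ kills every map that factors through $\mathcal X_T$.

So the maps $g$ and $h$ in a triangle (1) both factor through $\mathcal X_T$ if and only if $Hg=0$ and $Hh=0$. By exactness, this holds if and only if $Hf$ is bijective. In particular, the condition does not depend on the triangle chosen, and $G$ exists.

**Step 2: $G$ is dense.**

Every $M\in\operatorname{mod}\Lambda$ is isomorphic to $\Lambda^m/N$ for some submodule $N$ of some $\Lambda^m=H(T^m)$. The Lemma with $X=T^m$ gives $M\cong HQ=GQ$.

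**Step 3: $G$ is fully faithful.**

Let $X,Y\in\mathcal C$ and let $\alpha\colon HX\to HY$ be a homomorphism. Apply the Lemma to $X\oplus Y$ and the graph of $-\alpha$,
$$N=\{(x,-\alpha x):x\in HX\}\subseteq HX\oplus HY .$$
Write the resulting map as $q=(i\ \ s)\colon X\oplus Y\to Q$, so that we have
$$X\xrightarrow{\ i\ }Q\xleftarrow{\ s\ }Y .$$
Since $Hq$ kills $N$, we have $Hi=Hs\circ\alpha$. Since $N$ is a complement of $HY$ in $HX\oplus HY$, part (a) shows that $Hs$ is bijective. So $s\in W$ by Step 1, and we may define
$$[\alpha]=(Ls)^{-1}\circ Li\ \colon\ X\to Y\quad\text{in }\mathcal C[W^{-1}].$$
Then $G[\alpha]=(Hs)^{-1}\circ Hi=\alpha$. It remains to show that every morphism of $\mathcal C[W^{-1}]$ has the form $[\alpha]$.

For any maps $f\colon X\to V$ and $g\colon Y\to V$ in $\mathcal C$, we have
$$Hf=Hg\circ\alpha\quad\Longrightarrow\quad Lf=Lg\circ[\alpha]. \tag{2}$$
Indeed, the hypothesis says that $H(f\ \ g)$ kills $N$. By (b) there is a map $t\colon Q\to V$ with $f=ti$ and $g=ts$, and so $Lg\circ[\alpha]=Lt\circ Li=Lf$. Taking for $(f\ \ g)$ another choice of $q$ shows that $[\alpha]$ does not depend on that choice.

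We draw three consequences.

1. Taking $X=Y$, $\alpha=1_{HY}$ and $f=g=1_Y$ in (2) gives $1_Y=[1_{HY}]$.

2. Let $u\colon X'\to X$ be a map in $\mathcal C$. Then $H(iu)=Hs\circ(\alpha\circ Hu)$. So (2), for the homomorphism $\alpha\circ Hu$, gives $Li\circ Lu=Ls\circ[\alpha\circ Hu]$. That is,
$$[\alpha]\circ Lu=[\alpha\circ Hu].$$

3. Let $w\colon X\to X'$ be in $W$. Item 2, applied to $\alpha\circ(Hw)^{-1}$ and $w$, gives $[\alpha\circ(Hw)^{-1}]\circ Lw=[\alpha]$. That is,
$$[\alpha]\circ(Lw)^{-1}=[\alpha\circ(Hw)^{-1}].$$

Thus the morphisms of the form $[\alpha]$ include the identities and are closed under precomposition with every $Lu$ and every $(Lw)^{-1}$. They therefore comprise all morphisms of $\mathcal C[W^{-1}]$. Since $G[\alpha]=\alpha$, the map
$$G\colon \mathcal C[W^{-1}](X,Y)\to\operatorname{Hom}_\Lambda(HX,HY)$$
is bijective, with inverse $\alpha\mapsto[\alpha]$. ∎

## 3. What has been removed

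Besides the content of Steps 1 and 2, the proof in [BM1] has five parts.

1. It introduces a smaller class $\mathcal S\subseteq W$ and compares the two localisations (§§3–4).
2. It replaces each object by one in $\mathcal C(T)$, using the octahedral axiom (Lemma 3.3).
3. It lifts module homomorphisms to maps in $\mathcal C(T)$ by comparing projective presentations (Lemma 4.3).
4. It shows by a matrix calculation that maps with the same image under $H$ become equal in the localisation (Lemma 3.5). This needs an argument because the localisation is not yet known to be additive.
5. It lifts maps along members of $\mathcal S$, and uses this to shorten zigzags (Lemma 3.6 and Proposition 3.7).

Of these, only the induction along a zigzag remains in Step 3. Parts 2 and 3 are unnecessary because the graph construction applies to arbitrary $X$ and $Y$. Part 4 needs no separate proof, since the case $g=1_Y$ of (2) reads $Lf=[Hf]$.

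The route through $\mathcal C/\mathcal X_T$ in [BM2] and [Be] also needs part 4 in order to reach the Theorem, in addition to an analysis of the quotient and its localisation. The routes in [P] and [O1] need their general frameworks and the Iyama–Yoshino equivalence. Section 2 uses none of this. Those papers also establish further structure, such as calculi of fractions and weak model structures, which is not part of the Theorem and is not reproved here.

## 4. Rigid subcategories

The same proof gives the equivalence in the generality treated by Beligiannis [Be] and Palu [P], with no ground field and no assumption that idempotents split.

Let $\mathcal C$ be any skeletally small triangulated category, and let $\mathcal T$ be a full additive subcategory with $\mathcal C(\mathcal T,\Sigma\mathcal T)=0$. Put $HX=\mathcal C(-,X)|_{\mathcal T}$. Assume that $\mathcal T$ is *contravariantly finite*: for each $X$ there is a map $T_0\to X$, with $T_0\in\mathcal T$, such that $HT_0\to HX$ is surjective. Equivalently, each $HX$ is finitely generated.

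Let $\operatorname{mod}\mathcal T$ be the category of finitely presented additive functors $\mathcal T^{\mathrm{op}}\to\mathrm{Ab}$. Define $W$ as before, with $\{X:HX=0\}$ in place of $\mathcal X_T$.

**Proposition.** *The functor $H$ induces an equivalence $\mathcal C[W^{-1}]\to\operatorname{mod}\mathcal T$.*

*Proof.* We first check that $HX$ is finitely presented. Choose $T_0\to X$ as above, extend it to a triangle $K\to T_0\to X\to\Sigma K$, and choose $T_1\to K$ in the same way. Then $HT_1\to HT_0\to HX\to0$ is exact.

By Yoneda's lemma, a finitely generated subfunctor $N\subseteq HX$ is the image of $Hn$ for some $n\colon T'\to X$ with $T'\in\mathcal T$. We have $H(\Sigma T')=0$ and $n\in N(T')$. So the proof of the Lemma applies to $N$, with $T'$ in place of $T^r$.

Steps 1–3 use the Lemma for three subfunctors: $HX$ itself, the image of $HT_1\to HT_0$ in a presentation of $M\in\operatorname{mod}\mathcal T$, and a graph isomorphic to $HX$. All three are finitely generated, so the steps apply unchanged. ∎
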